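\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{CP}{Cancellation problem}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ak}{AK}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\EXP}{EXP}

\newcommand{\K}{\mathbf{k}}
\newcommand{\f}{\varphi}

\begin{document}
\title{On freeness and the rigidity of small domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the coordinate ring of an irreducible affine curve, other
than the line, over an algebraically closed field. A.~Crachiola and
L.~Makar-Limanov proved that $\ak(A \otimes B) = \ak(A) \otimes
\ak(B)$ for every domain $B$ over the same field. We give a short
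proof, based on the fact that $A \otimes B$ is a free $A$-module. It
holds in every characteristic and does not require $B$ to be finitely
generated.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of any
characteristic. Rings are commutative $\K$-algebras with identity, and
homomorphisms, tensor products and transcendence degrees are over
$\K$. A domain is \emph{affine\/} if it is finitely generated, and
\emph{normal\/} if it is integrally closed in its fraction field. We
write $A^{[n]}$ for a polynomial ring in $n$ variables over $A$. Our
subject grew out of the

\begin{CP}
For which domains $A_1$, $A_2$ and $B$ does $A_1 \otimes B \cong A_2
\otimes B$ force $A_1 \cong A_2$?
\end{CP}

In 1972 S.~Abhyankar, P.~Eakin, and W.~Heinzer~\cite{AEH} showed that
$B = \K^{[n]}$ can be cancelled when the $A_i$ have transcendence
degree 1. Examples of W.~Danielewski~\cite{danielewski} show that this
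fails in transcendence degree 2. A.~Crachiola and
L.~Makar-Limanov~\cite{CML} extended the positive result to other
factors $B$ by computing the AK invariant, the ring of functions fixed
by all additive group actions.

\begin{theorem}[Crachiola and Makar-Limanov]
If $A \ncong \K^{[1]}$ is an affine domain of transcendence degree 1,
then every domain $B$ satisfies
\[
\ak(A \otimes B) = \ak(A) \otimes \ak(B) = A \otimes \ak(B).
\]
\end{theorem}

Their proof begins with the structure theory of iterative higher
derivations, which is used to embed $A$ in a polynomial ring. It then
applies L\"uroth's theorem, constructs a generator of the conductor,
extends the action to the normalization of the curve, and shows that
this generator is invariant. In 2011 R.~Dry{\l}o~\cite{drylo} gave a
simple geometric proof for \emph{affine\/} $B$, which is the work
closest to ours. It allows $\Spec(A)$ to be any affine variety whose
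regular locus is not $\K$-uniruled. That curves other than the line
meet this condition is again a consequence of L\"uroth's theorem. For
$B = \K^{[n]}$ in characteristic 0, G.~Freudenburg~\cite{freudenburg}
gave a concise conductor argument using theorems of Seidenberg and
Vasconcelos on extending derivations.

We prove the full theorem from one observation. An additive group
action $\f$ on $R = A \otimes B$ gives an automorphism of $R[t]$, so
$R[t]$ is a free module over $\f(A)$. If $\f(A)$ involves $t$, then
expanding a single denominator in a basis shows that $A$ is a normal
subalgebra of $\K[t]$, and comparing degrees in a single equation
shows that $A \cong \K^{[1]}$. Higher derivations, conductors,
extensions of the action and regular loci do not appear, and
L\"uroth's theorem is not assumed. The prerequisites are three facts
from Chapter 5 of~\cite{AM}.

Several ingredients are borrowed. Lemma~\ref{L:cohn} is due to
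P.M.~Cohn~\cite{cohn}. As in the classical proof of L\"uroth's
theorem, we find the generator among the coefficients of a minimal
polynomial. Lemma~\ref{L:reduction} is the first step of the proof
in~\cite{CML}, and embedding a curve's coordinate ring in $\K[t]$ by
specialization is familiar from~\cite{AEH,CML,freudenburg}. What
replaces the rest of the original proof is Lemma~\ref{L:free}. It
adapts the usual descent of normality along a free extension, and may
be read as an algebraic counterpart of Dry{\l}o's passage to regular
points. For flatness in questions of L\"uroth type, see
also~\cite{GSV}.

\section{Exponential maps and integral extensions}

An \emph{exponential map\/} on a ring $R$ is a homomorphism $\f =
\f_t : R \to R[t]$ such that
\[
\f_0 = \mathrm{id}_R \qquad \text{and} \qquad \f_s \f_t = \f_{s+t},
\]
where $\f_s$ acts on $R[t]$ coefficientwise. These maps form the set
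$\EXP(R)$, and the \emph{AK invariant\/} is the subalgebra
\[
\ak(R) = \{ f \in R \mid \f(f) = f \text{ for all } \f \in \EXP(R) \}.
\]
Isomorphic rings have isomorphic AK invariants. If we extend $\f_t$
and $\f_{-t}$ to $R[t]$ by fixing $t$, the two axioms show that they
are mutually inverse. Thus \emph{an exponential map on $R$ extends to
an automorphism of $R[t]$}.

The three facts we need are the Nullstellensatz, lying over, and the
integrality of minimal polynomials~\cite[5.23, 5.10, 5.15]{AM}.

\begin{enumerate}
\item[(N)] If $C$ is an affine domain and $c \in C \setminus 0$, some
homomorphism $\sigma : C \to \K$ has $\sigma(c) \ne 0$.

\item[(L)] If $C \subseteq C'$ is an integral extension, a proper
ideal of $C$ generates a proper ideal of $C'$.

\item[(M)] If $C \subseteq C'$ are domains, $C$ is normal, and $x \in
C'$ is integral over $C$, then the minimal polynomial of $x$ over
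$\Frac(C)$ has coefficients in $C$.
\end{enumerate}

\begin{lemma}[see {\cite[Proposition 2.1]{cohn}}]\label{L:cohn}
A normal subalgebra $A \ne \K$ of $\K[t]$ is isomorphic to $\K^{[1]}$.
\end{lemma}

\begin{proof}
For nonconstant $a \in A$, the ring $\K[t]$ is free of rank $\deg a$
over $\K[a]$, so $[\K(t):\K(a)] = \deg a$. Hence $t$ is integral over
$A$, and $n = [\K(t):\Frac(A)]$ divides the degree of every nonzero
element of $A$. By (M),
\[
t^n = c_0 + c_1 t + \cdots + c_{n-1} t^{n-1}, \qquad c_i \in A.
\]
A nonzero term $c_i t^i$ has degree congruent to $i$ modulo $n$. These
degrees are therefore distinct, so the largest is $n$, and it belongs
to $c_0$. We can now lower the degree of any nonconstant element of
$A$ by subtracting a scalar multiple of a power of $c_0$. By
induction, $A = \K[c_0]$.
\end{proof}

\section{The theorem and its corollaries}

One inclusion holds for all $A$ and $B$. Write an element of $\ak(A
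\otimes B)$ as $\sum a_i \otimes b_i$, with the $a_i$ linearly
independent over $\K$. For each $\psi \in \EXP(B)$ it is fixed by the
exponential map $\mathrm{id}_A \otimes \psi$, so $\psi(b_i) = b_i$ for
all $i$. Thus
\begin{equation}\label{E:easy}
\ak(A \otimes B) \subseteq A \otimes \ak(B).
\end{equation}
In Section~\ref{S:proof} we prove the theorem in the following form.

\begin{theorem}
If $A \ncong \K^{[1]}$ is an affine domain of transcendence degree 1,
then $\ak(A \otimes B) = A \otimes \ak(B)$ for every domain $B$.
\end{theorem}

The case $B = \K$ reads $\ak(A) = A$, so both equalities of the
introduction follow, and the rigidity of $A$ needs no separate proof.
We recall the consequences for cancellation.

\begin{corollary}[see \cite{CML}]\label{C:cancel}
A domain $B$ with $\ak(B) = \K$ can be cancelled from $A_1 \otimes B
\cong A_2 \otimes B$ whenever $A_1$ and $A_2$ are affine domains of
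transcendence degree 1.
\end{corollary}

\begin{proof}
If $A_i \ncong \K^{[1]}$, then $\ak(A_i \otimes B) = A_i$. If $A_i =
\K[x]$, then (\ref{E:easy}) and the translation $x \mapsto x + t$ give
$\ak(A_i \otimes B) = \K$. So $\ak(A_i \otimes B)$ determines $A_i$ up
to isomorphism.
\end{proof}

Translations also show that $\ak(\K^{[n]}) = \K$, which gives

\begin{corollary}[see \cite{AEH}]
Affine domains $A_1$ and $A_2$ of transcendence degree 1 with
$A_1^{[n]} \cong A_2^{[n]}$ are isomorphic.
\end{corollary}

\begin{remarks}
(1) One cannot reduce the theorem to affine $B$ by restricting an
exponential map to subrings $A \otimes B_0$ with $B_0$ affine. For
example, let $B = \K[x_1,y_1,x_2,y_2,\ldots]$, choose $a \in A
\setminus \K$, and put $z_i = y_i - a x_i$. There is an exponential
map on $A \otimes B$ which fixes $A$ and all $z_i$ and sends $x_i$ to
$x_i + z_{i+1} t$. If it restricts to $A \otimes B_0$ and $x_i \in
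B_0$, then $z_{i+1} \in A \otimes B_0$, whence $x_{i+1} \in B_0$. So
no such $B_0$ containing $x_1$ is affine.\\
(2) Our proof gives $A \subseteq \ak(R)$ for every domain $R \supseteq
A$ which is free as an $A$-module, whether or not it is a tensor
product. Even flatness is enough. Freeness is used only to obtain
(\ref{E:coordinates}) below, and the equational criterion for
flatness, applied to $p \cdot d - q \cdot (dw) = 0$, yields the same
expression.
\end{remarks}

\section{Proof of the theorem}\label{S:proof}

We begin with a reduction in which the dimension of $A$ plays no role.

\begin{lemma}[see \cite{CML}]\label{L:reduction}
Let $A$ be an affine domain and $B$ a domain. Then $A \otimes B$ is a
domain, and any $\f \in \EXP(A \otimes B)$ which fixes $A$ pointwise
also fixes $\ak(B)$ pointwise.
\end{lemma}

\begin{proof}
Each homomorphism $\sigma : A \to \K$ gives a surjection $\pi_\sigma =
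\sigma \otimes \mathrm{id}_B : A \otimes B \to B$. A $\K$-basis of $B$
is an $A$-basis of $A \otimes B$, and $\pi_\sigma$ applies $\sigma$ to
the coordinates. Given nonzero $f_1, f_2 \in A \otimes B$, apply (N)
to the product of a nonzero coordinate of each. This gives $\sigma$
with $\pi_\sigma(f_1) \pi_\sigma(f_2) \ne 0$. Hence $A \otimes B$ is a
domain, and $\bigcap_\sigma \ker \pi_\sigma = 0$.

The ideal $\ker \pi_\sigma$ is generated by elements of $A$, which
$\f$ fixes. So $\f$ induces a homomorphism $\psi : B \to B[t]$ with
$\psi \pi_\sigma = \pi_\sigma \f$, where $\pi_\sigma$ acts on
polynomials coefficientwise. Both axioms pass to the quotient, so
$\psi \in \EXP(B)$. For $b \in \ak(B)$ we get $\pi_\sigma(\f(b) - b) =
\psi(b) - b = 0$. This holds for all $\sigma$, so $\f(b) = b$.
\end{proof}

The main step makes no mention of exponential maps.

\begin{lemma}\label{L:free}
Let $R$ be a domain and let $A \subseteq R[t]$ be an affine subalgebra
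with $\trdeg(A) = 1$. If $R[t]$ is a free $A$-module, then $A
\subseteq R$ or $A \cong \K^{[1]}$.
\end{lemma}

\begin{proof}
Suppose $g \in A$ has positive degree in $t$, and let $r$ be its
leading coefficient. By Lemma~\ref{L:cohn} it is enough to show that
$A$ is normal and embeds in $\K[t]$.

Let $w = p/q$ be integral over $A$, where $p, q \in A$ and $q \ne 0$.
Since $\Frac(R)[t]$ is normal, it contains $w$. So $dw \in R[t]$ for
some $d \in R \setminus 0$. Expand $d = \sum_{i=1}^m a_i e_i$ and $dw
= \sum_{i=1}^m a_i' e_i$ in an $A$-basis of $R[t]$. Comparing
coordinates in $p \cdot d = q \cdot (dw)$ gives $p a_i = q a_i'$. Thus
\begin{equation}\label{E:coordinates}
d = \sum_{i=1}^m a_i e_i, \qquad \text{with } e_i \in R[t] \text{ and
} a_i,\, a_i w \in A.
\end{equation}

Choose an affine subalgebra $R_0 \subseteq R$ such that $R_0[t]$
contains $A$ and $e_1, \ldots, e_m$. Then $r, d \in R_0$, and (N)
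gives $\sigma : R_0 \to \K$ with $\sigma(rd) \ne 0$. Extend it
coefficientwise to $\sigma : R_0[t] \to \K[t]$. Since $\sigma(g)$ is
nonconstant, $\K[t]$ is integral over $\sigma(A)$, and $\sigma$ is
injective on $\K[g]$. Every nonzero element of $A$ is algebraic over
$\K[g]$, and so divides a nonzero element of $\K[g]$. Hence $\sigma$
embeds $A$ in $\K[t]$.

Now $\sum \sigma(a_i) \sigma(e_i) = \sigma(d)$ is a nonzero constant,
so the $\sigma(a_i)$ generate the unit ideal of $\K[t]$. By (L), the
$a_i$ generate the unit ideal of $A$. As each $a_i w$ lies in $A$, so
does $w$. Thus $A$ is normal, and any choice of $w$, say $w = 1$,
supplies the embedding.
\end{proof}

To finish, let $A$ and $B$ be as in the theorem, let $R$ be the domain
$A \otimes B$, and let $\f \in \EXP(R)$. The ring $R[t] = A \otimes
B[t]$ is free over $A$. Since $\f$ extends to an automorphism of
$R[t]$, this ring is also free over $\f(A)$, and $\f(A) \cong A \ncong
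\K^{[1]}$. Lemma~\ref{L:free} gives $\f(A) \subseteq R$, and setting
$t = 0$ shows that $\f(a) = a$ for all $a \in A$. By
Lemma~\ref{L:reduction}, $\f$ fixes $\ak(B)$ as well. Therefore $A
\otimes \ak(B) \subseteq \ak(A \otimes B)$, and (\ref{E:easy}) is an
equality. \qed

\begin{thebibliography}{9}

\bibitem{AEH}
S.~Abhyankar, P.~Eakin, and W.~Heinzer, \emph{On the uniqueness of the
coefficient ring in a polynomial ring}, J. Algebra \textbf{23} (1972),
310--342.

\bibitem{AM}
M.F.~Atiyah and I.G.~Macdonald, \emph{Introduction to Commutative
Algebra}, Addison-Wesley, 1969.

\bibitem{cohn}
P.M.~Cohn, \emph{Subalgebras of free associative algebras}, Proc.
London Math. Soc. \textbf{14} (1964), 618--632.

\bibitem{CML}
A.~Crachiola and L.~Makar-Limanov, \emph{On the rigidity of small
domains}, J. Algebra \textbf{284} (2005), 1--12; arXiv:math/0406412.

\bibitem{danielewski}
W.~Danielewski, \emph{On the cancellation problem and automorphism
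groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{drylo}
R.~Dry{\l}o, \emph{A remark on a paper of Crachiola and
Makar-Limanov}, Bull. Polish Acad. Sci. Math. \textbf{59} (2011),
203--206.

\bibitem{freudenburg}
G.~Freudenburg, \emph{An affine version of a theorem of Nagata},
arXiv:1405.6105.

\bibitem{GSV}
S.~Glaz, J.D.~Sally, and W.V.~Vasconcelos, \emph{L\"uroth's problem
for rings}, J. Algebra \textbf{43} (1976), 699--708.

\end{thebibliography}

\end{document}
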